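\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}_8}

\title[Equipartitions by two hyperplanes]{A parity proof for equipartitions\\ by two hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that any $j=4\cdot 2^k+1$ masses in $\R^d$, where
$d=6\cdot 2^k+2$, can be simultaneously quartered by two hyperplanes. We also
prove the underlying Borsuk--Ulam type theorem for $\D$-equivariant maps
$S^d\times S^d\to W^{\oplus j}$. The earlier proofs, by \v Zivaljevi\'c and by
Blagojevi\'c, Frick, Haase and Ziegler, use equivariant obstruction theory or an
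equivariant Hopf theorem, and they determine the sign of every solution of a
model problem. We exchange a one-dimensional summand of the test space for a
two-dimensional one. The solutions of the model problem then need only be
counted, and the theorem follows because an odd number of signs cannot add up to
zero. The only tools are transversality and the Brouwer degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parity arguments}

The configuration space/test map scheme turns a partition problem into the
question whether every equivariant map of a certain kind has a zero. The most
elementary way to answer it is to exhibit one map with an odd number of orbits
of zeros, and to follow these zeros along a generic homotopy.

The equipartition theorem of \v Zivaljevi\'c \cite{Z} has been regarded as lying
beyond such arguments, since the obstruction found there is the element $2$ of
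$\mathbb{Z}/4$. Our aim is to show that a parity count does prove it, provided
the count is made in a slightly different test space.

\subsection{The equipartition problem}

The problem goes back to Gr\"unbaum \cite{Gru} and Hadwiger \cite{Had}, and its
systematic study began with Ramos \cite{Ram}. Its history is told in
\cite{BFHZ1,RS}.

\begin{defn}
A \emph{mass} in $\R^d$ is a non-zero finite Borel measure which is absolutely
continuous with respect to Lebesgue measure. Two affine hyperplanes form an
\emph{equipartition} of a mass if they cut $\R^d$ into four regions of equal
measure. The triple $(d,j,2)$ is \emph{admissible} if any $j$ masses in $\R^d$
have a common equipartition.
\end{defn}

\begin{prob}
Find the least $d=\Delta(j,2)$ for which $(d,j,2)$ is admissible.
\end{prob}

Ramos, extending an observation of Avis \cite{Avis}, showed that
$\Delta(j,2)\ge\lceil 3j/2\rceil$, and he conjectured equality. Equality holds
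when $j$ differs from a power of two by at most one \cite{BFHZ2}. Frick
\cite{Fri} has recently shown that it fails for all $j\equiv 2\pmod 4$ with
$j\ge 6$.

\section{Main results}\label{sec:results}

We give new proofs of the following two theorems of \cite{Z}. The case $k=0$ of
the first goes back to \cite{MVZ}.

\begin{thm}\label{thm:1}
Let $k\ge 0$, $j=4\cdot 2^k+1$ and $d=6\cdot 2^k+2$. Any $j$ masses in $\R^d$
have a common equipartition by two hyperplanes, and this fails in all lower
dimensions. That is,
\[
\Delta(4\cdot 2^k+1,\,2)=6\cdot 2^k+2 .
\]
\end{thm}

The topological statement behind it concerns the dihedral group $\D$ of order
eight and its three-dimensional module $W$, defined in
Section~\ref{sec:dihedral}.

\begin{thm}\label{thm:2}
For the same $d$ and $j$, every continuous $\D$-equivariant map
$S^d\times S^d\to W^{\oplus j}$ has a zero. Equivalently, no such map takes its
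values in the unit sphere $S(W^{\oplus j})$.
\end{thm}

Here is the idea. The space $W^{\oplus j}$ has dimension $2d-1$. Given a map
$(f,h)$ into it, with last coordinate $h$, we remove $h$ and put two zero
coordinates in its place. A generic equivariant perturbation of the new map has
finitely many zeros, and they form an \emph{odd} number of orbits
(Proposition~\ref{prop:odd}). If $(f,h)$ had no zero, each orbit would have four
points in the region $h>0$, with equal signs by symmetry, while the signs in
this region would add up to zero. The number of orbits would then be \emph{even}
(Proposition~\ref{prop:even}).

\medskip\noindent
\textbf{Caveat:} Theorem~2.2 of \cite{Z} also describes the obstruction class
used in its proof, which lies in a cohomology group attached to a particular
filtration of $S^d\times S^d$. That group plays no role here, and we make no
claim about it.

\begin{rem}
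There is no conflict with the vanishing of the mod $2$ obstruction for
$W^{\oplus j}$. Our parity is computed in a different module, and
Proposition~\ref{prop:even} uses a degree with integer values.
\end{rem}

\section{Related results and background}

\subsection{Earlier proofs}

We know of three earlier arguments for Theorem~\ref{thm:1}.

The original one \cite{Z} develops an obstruction theory for filtered spaces. It
evaluates the obstruction through the degree of polynomial multiplication, whose
local signs are found from resultants.

Blagojevi\'c, Frick, Haase and Ziegler report a gap in that argument
\cite[Section~8]{BFHZ1} and give another \cite[Section~5]{BFHZ1}, the simplest
one previously known to us. They note that a test map without zeros has degree
$0$ on $S^{d-1}\times S^{d-1}$. A generalized equivariant Hopf theorem shows
that this degree is independent of the masses modulo $8$. They then compute it
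for masses on the moment curve, by counting equipartitions with their local
degrees.

The same authors give a third proof \cite[Theorem~1.5]{BFHZ2} by relative
equivariant obstruction theory on a cell decomposition of $S^d*S^d$. It too
requires the signs of local degrees.

Our final contradiction is of the same kind as in \cite{BFHZ1}: a degree is both
zero and an odd multiple of $4$. The simplification lies in how it is reached.
We need neither obstruction theory nor a theorem comparing degrees of
equivariant maps. No local degree is computed, and the signs of zeros in
different orbits are never compared.

\subsection{Origins of the ingredients}

Following zeros along a generic homotopy is a classical way to prove the
Borsuk--Ulam theorem; see \cite{Bar}, \cite[Section~2.2]{Mat} and, for other
groups, \cite{Mus}. It is applied to equipartitions in \cite{Ram,VZ}, and the
test functions in Section~\ref{sec:test} are those of Ramos. Our model map is a
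variant of the polynomial multiplication map of \cite{Z}, written in terms of
values instead of coefficients. Its zeros are counted by splitting $2n$ points
into two halves, as in the work of Hubard and Karasev \cite{HK} on bisections by
hyperplane arrangements. Padding a map with zeros is the textbook way to pass
from Borsuk's odd degree theorem to the Borsuk--Ulam theorem.

What we add is the exchange of summands in \eqref{eq:exchange}, together with
Proposition~\ref{prop:even}. This step makes an unsigned count sufficient.

\section{Preliminaries and notation}

\subsection{Transversality and degree}

We use the fact that a compact $1$-manifold has an even number of boundary
points, and the following two textbook results.

\medskip\noindent
\textbf{(T) Parametric transversality} \cite[Chapter~2, \S\S1 and 3]{GP}.
Let $M$ be a smooth manifold, possibly with boundary, and let $P$ and $Y$ be
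finite-dimensional real vector spaces. Let $\Phi:M\times P\to Y$ be smooth, and
suppose that $p\mapsto\Phi(m,p)$ is an affine surjection for each $m\in M$. Then
for almost every $p$, the origin is a regular value of $\Phi(\cdot,p)$ and of
its restriction to $\partial M$. The zero set of any map with these two
properties is a manifold of dimension $\dim M-\dim Y$, whose boundary is its
intersection with $\partial M$. It is empty if $\dim M<\dim Y$.

\medskip\noindent
\textbf{(D) Homotopy invariance of the degree} \cite[Chapter~1]{Nir}.
Let $M$ be a closed oriented manifold, $\Omega\subset M$ an open set, and $Y$ an
oriented vector space with $\dim Y=\dim M$. For a smooth map $g:M\to Y$ with $0$
as a regular value, let $\deg(g,\Omega)$ be the sum of the signs of the Jacobian
of $g$ at its zeros in $\Omega$. If two such maps are joined by a homotopy with
no zeros on $\partial\Omega$, their degrees are equal.

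\subsection{The dihedral group and its modules}\label{sec:dihedral}

From now on
\[
n=2^{k+1},\qquad d=3n+2,\qquad j=2n+1,\qquad X=S^d\times S^d .
\]
The group $\D$ acts on $X$, and also on the plane $U=\R\times\R$, through its
generators
\[
\alpha(x,y)=(-x,y),\qquad \beta(x,y)=(x,-y),\qquad \gamma(x,y)=(y,x).
\]
The only non-trivial elements with fixed points in $X$ are $\gamma$ and
$\alpha\beta\gamma$, and the action is free on
\[
X^\circ=\{(x,y)\in X\mid x\ne\pm y\}.
\]
Let $\lambda$ be the real line on which $\alpha$ and $\beta$ act by $-1$ and
$\gamma$ acts by $+1$. The kernel of this action is
$K=\{1,\gamma,\alpha\beta,\alpha\beta\gamma\}$. Put $W=U\oplus\lambda$ and
$V=U^{\oplus(2n+1)}\oplus\lambda^{\oplus 2n}$. We work with the two modules
\begin{equation}\label{eq:exchange}
W^{\oplus j}=V\oplus\lambda
\qquad\text{and}\qquad
E:=V\oplus U=U^{\oplus(2n+2)}\oplus\lambda^{\oplus 2n},
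\end{equation}
both with their standard invariant norms. Note that $\dim E=6n+4=\dim X$.

\begin{defn}
A smooth equivariant map $g:X\to E$ is \emph{regular} if all its zeros lie in
$X^\circ$ and its differential is invertible at each of them. The zeros then
form finitely many orbits of eight points each. We write $N(g)$ for the number
of these orbits.
\end{defn}

\section{The test map of the equipartition problem}\label{sec:test}

We recall the standard reduction.

\begin{prop}\label{prop:test}
If every continuous equivariant map $X\to W^{\oplus j}$ has a zero, then
$(d,j,2)$ is admissible.
\end{prop}

\begin{proof}
For $x\in S^d$ and $v\in\R^d$ put
$s_x(v)=\operatorname{sign}\langle x,(v,1)\rangle$. The zero set of $s_x$ is a
hyperplane or is empty. So for each mass $\mu$ the map
\[
F_\mu(x,y)=\Big(\int s_x\,d\mu,\ \int s_y\,d\mu,\ \int s_xs_y\,d\mu\Big)
\in U\oplus\lambda
\]
is continuous, by dominated convergence. It is equivariant because
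$s_{-x}=-s_x$. Given $j$ masses, let $(x,y)$ be a common zero of their maps. For
each of these masses $\mu$ and all $\varepsilon,\eta\in\{\pm1\}$,
\[
\mu\{s_x=\varepsilon,\ s_y=\eta\}
=\frac14\int(1+\varepsilon s_x)(1+\eta s_y)\,d\mu=\frac14\,\mu(\R^d).
\]
In particular all four regions are non-empty. Hence $x$ and $y$ define genuine
hyperplanes, and these form a common equipartition.
\end{proof}

\section{A model map}

Regard $\R^{d+1}$ as the space of real polynomials of degree at most $d$, so
that a point of $X$ is a pair of polynomials of norm one. Define an equivariant
map $g_0:X\to E$ by
\[
g_0(x,y)=\Big(\big(x(-i),\,y(-i)\big)_{i=1}^{2n+2},\
\big(x(i)\,y(i)\big)_{i=1}^{2n}\Big).
\]

\begin{prop}\label{prop:model}
The map $g_0$ is regular and $N(g_0)$ is odd.
\end{prop}

\begin{proof}
At a zero $(x,y)$, both polynomials vanish at $-1,\dots,-(2n+2)$, so each has at
most $d-(2n+2)=n$ further roots. Each of $1,\dots,2n$ is a root of $x$ or of
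$y$. Hence exactly $n$ of these numbers are roots of $x$, exactly the other $n$
are roots of $y$, and $x\neq\pm y$. Conversely, each such splitting prescribes
$d$ roots of each polynomial, and so determines both up to sign. There are
therefore $4\binom{2n}{n}$ zeros.

Let a tangent vector $(u,v)$ at a zero $(x,y)$ lie in the kernel of the
differential. Then $u(-i)=0$ for $1\le i\le 2n+2$, and $u(i)y(i)+x(i)v(i)=0$ for
$1\le i\le 2n$. Thus $u$ vanishes at all $d$ roots of $x$, so it is a multiple
of $x$. Since $u\perp x$, we get $u=0$. Likewise $v=0$.

So $g_0$ is regular, and $N(g_0)=\frac12\binom{2n}{n}=\binom{2n-1}{n}$. This
number is odd: since $2n$ is a power of two, in $\mathbb{F}_2[t]$ we have
\[
(1+t)^{2n-1}=\frac{1+t^{2n}}{1+t}=1+t+\dots+t^{2n-1}. \qedhere
\]
\end{proof}

\section{Two evaluations of the parity}

\subsection{Comparison with the model map}

This is the usual homotopy argument. A dimension count keeps the zeros away from
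the points where the action is not free.

\begin{prop}\label{prop:odd}
Every continuous equivariant map $\phi:X\to E$ can be uniformly approximated by
regular maps $g$ with $N(g)$ odd.
\end{prop}

\begin{proof}
After approximating $\phi$ by a smooth map and averaging over $\D$, we may
assume that $\phi$ is smooth. Let $P$ be the finite-dimensional space of
equivariant maps
\[
p(x,y)=\Big(\big(a_i(x),a_i(y)\big)_{i=1}^{2n+2},\
\big(b_i(x,y)\big)_{i=1}^{2n}\Big),
\]
where the $a_i$ are linear forms and the $b_i$ are symmetric bilinear forms on
$\R^{d+1}$. For $p\in P$ consider the equivariant homotopy
\[
H_p:X\times[0,1]\to E,\qquad H_p(\cdot,t)=(1-t)\,g_0+t\,(\phi+p).
\]

If $(x,y)\in X^\circ$, then $x$ and $y$ are linearly independent, so
$p\mapsto p(x,y)$ maps $P$ onto $E$. By (T), for almost every $p$ the origin is
a regular value of $H_p$ on $X^\circ\times(0,1]$ and of $\phi+p$ on $X^\circ$.

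On the diagonal $x=y$, the homotopy takes values in the subspace $E^\gamma$
fixed by $\gamma$, and $p\mapsto p(x,x)$ maps $P$ onto $E^\gamma$. Since
$n\ge2$,
\[
\dim\big(S^d\times(0,1]\big)=3n+3<4n+2=\dim E^\gamma .
\]
By (T), for almost every $p$ there is no zero of $H_p$ with $x=y$ and $t>0$. By
equivariance there is then none with $x=-y$ and $t>0$.

Choose an arbitrarily small $p$ with both properties. Then $g=\phi+p$ is
regular. As $g_0$ is regular too, $H_p^{-1}(0)$ is a compact $1$-manifold on
which $\D$ acts freely. Its quotient is a compact $1$-manifold with
$N(g_0)+N(g)$ boundary points. By Proposition~\ref{prop:model}, $N(g)$ is odd.
\end{proof}

\subsection{Exchanging $\lambda$ for $U$}

The next proposition links the two modules in \eqref{eq:exchange}.

\begin{prop}\label{prop:even}
Suppose that a continuous equivariant map $(f,h):X\to V\oplus\lambda$ has no
zero. Then $N(g)$ is even for every regular map $g$ sufficiently close to
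$(f,0):X\to V\oplus U$.
\end{prop}

\begin{proof}
By compactness there is a $\delta>0$ such that $|f|\ge\delta$ on $\{h=0\}$. Let
$g=(g_V,g_U)$ be regular, with $|g-(f,0)|<\delta$ everywhere. Then $g_V$ does
not vanish on $\{h=0\}$, and $|g_U|<\delta$ on $X$.

Put $\Omega=\{h>0\}$ and fix $u\in U$ with $|u|=\delta$. The (non-equivariant)
homotopy $(g_V,\,g_U+tu)$, $0\le t\le 1$, has no zero on
$\partial\Omega\subset\{h=0\}$, and for $t=1$ it has no zero at all. By (D),
\[
\deg(g,\Omega)=0 .
\]

The function $h$ is non-zero at each zero of $g$. It is preserved by $K$ and
negated by the other four elements of $\D$. So each of the $N(g)$ orbits of
zeros meets $\Omega$ in a single $K$-orbit, which has four points.

The group $K$ preserves the orientation of $X$. Indeed, $\alpha\beta$ has degree
$(-1)^{2(d+1)}=1$, and $\gamma$ has degree $(-1)^{d^2}=1$ because $d$ is even.
It also preserves the orientation of $E$, which is the sum of two copies of
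$U^{\oplus(n+1)}\oplus\lambda^{\oplus n}$. By equivariance and the chain rule,
the Jacobian of $g$ has the same sign at the four points of a $K$-orbit of
zeros. Therefore
\[
0=\deg(g,\Omega)=4\,(\varepsilon_1+\dots+\varepsilon_{N(g)}),
\qquad \varepsilon_i=\pm1,
\]
and $N(g)$ is even.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The triple $(d,j,2)$ is admissible by Theorem~\ref{thm:2} and
Proposition~\ref{prop:test}. If $m<d$, then $2m\le 6n+2<3j$, so $(m,j,2)$ is not
admissible by Proposition~\ref{prop:lower} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $(f,h):X\to V\oplus\lambda=W^{\oplus j}$ be continuous and equivariant. By
Proposition~\ref{prop:odd} there are regular maps $g$ with $N(g)$ odd
arbitrarily close to $(f,0)$. By Proposition~\ref{prop:even}, the map $(f,h)$
must have a zero.
\end{proof}

\section{Appendix: The lower bound}

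For completeness we prove the bound of Avis and Ramos \cite{Avis,Ram}.

\begin{prop}\label{prop:lower}
If $2m<3j$, then $(m,j,2)$ is not admissible.
\end{prop}

\begin{proof}
Take $3j$ points in general position in $\R^m$. Surround them by disjoint balls
of equal radius, so small that no hyperplane meets more than $m$ of the balls.
Divide the balls into $j$ triples, and let $\mu_i$ be Lebesgue measure on the
union of the $i$-th triple. Two hyperplanes meet at most $2m<3j$ balls, so some
ball lies inside a single region. This region carries at least a third of one of
the masses.
\end{proof}

\end{document}
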